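# Sums of algebraic dilates with the optimal error exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda_1,\dots,\lambda_k$ generate a number field of degree $d$. We prove that every finite $A\subset\mathbb C$ satisfies
$$|A+\lambda_1A+\dots+\lambda_kA|\ge H|A|-O(|A|^{1-1/d}),$$
where $H$ is the optimal leading constant. Conlon and Lim proved this with error $o(|A|)$. The exponent $1-1/d$ is best possible in every degree. The case $d=1$ is the constant-error theorem of Balog and Shakan, and of Shakan. The proof applies the residue-class dichotomy of Balog and Shakan locally, in a product of completions of the field.

## 1. Introduction

Let $K\subset\mathbb C$ be a number field of degree $d$ with ring of integers $\mathcal O$. Let $k\ge1$, and let $\lambda_0,\dots,\lambda_k\in K^\times$ be such that the ratios $\lambda_i/\lambda_0$ generate $K$. Put
$$S(A)=\lambda_0A+\dots+\lambda_kA,\qquad \mathfrak b=\lambda_0\mathcal O+\dots+\lambda_k\mathcal O,$$
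$$H=\frac1{\operatorname{Nm}(\mathfrak b)}\prod_{\sigma:K\to\mathbb C}\big(|\sigma\lambda_0|+\dots+|\sigma\lambda_k|\big).$$
Neither $|S(A)|$ nor $H$ changes if the $\lambda_i$ are permuted or multiplied by a common element of $K^\times$. So we may normalise any one of them to be $1$.

### Previous results

For $K=\mathbb Q$, Bukh [B] proved $|S(A)|\ge H|A|-o(|A|)$. Balog and Shakan [BS] replaced the error by a constant for two positive coefficients, and Shakan [S] did so in general.

For algebraic $\lambda$, Krachun and Petrov [KP1] conjectured that $H$ is the correct constant for $A+\lambda A$, and proved this for $\lambda=\sqrt2$. Conlon and Lim [CL1] proved it for $\lambda=(p/q)^{1/d}$, with error $O(|A|^{1-\sigma})$ for some $\sigma>0$. Krachun and Petrov [KP2] proved it for algebraic integers. The two strongest results now known are the following.

* **Optimal constant.** Conlon and Lim [CL2, Theorem 1.2] proved $|S(A)|\ge H|A|-o(|A|)$ for all algebraic tuples.
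* **Optimal error exponent.** For irreducible, coprime integer $d\times d$ matrices $L_i$, Yan [Y1, Y2] proved
$$\Big|\sum_iL_iA\Big|\ge\Big(\sum_i|\det L_i|^{1/d}\Big)^d|A|-O(|A|^{1-1/d}).$$
This exponent had been proposed in [S, Question 1.2] and [CL1, Conjecture 6.2].

For algebraic dilates, Hölder's inequality shows that Yan's constant is strictly smaller than $H$ unless, for each $i$, all conjugates of $\lambda_i/\lambda_0$ have the same modulus. The problem of obtaining the error $O(|A|^{1-1/d})$ with the true constant $H$ is thus left open by these papers. We settle it.

### New results

**Theorem 1.** *There is $C=C(\lambda_0,\dots,\lambda_k)$ such that every finite nonempty $A\subset\mathbb C$ satisfies*
$$|\lambda_0A+\dots+\lambda_kA|\ge H|A|-C|A|^{1-1/d}.$$

For example, if $\phi$ is the golden ratio, then $|A+\phi A|\ge(2+\sqrt5)|A|-C\sqrt{|A|}$. The two results above give $(2+\sqrt5)|A|-o(|A|)$ and $4|A|-O(\sqrt{|A|})$.

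**Corollary 2.** *We have $\min_{|A|=n}|S(A)|=Hn+O(n^{1-1/d})$. For $(\lambda_0,\lambda_1)=(1,2^{1/d})$ the exponent $1-1/d$ cannot be lowered, here or in Theorem 1.*

We do not claim that the exponent is optimal for each individual tuple.

Following [CL1, CL2], matrices $L_0,\dots,L_k\in\mathrm{Mat}_d(\mathbb Z)$ are:

* *irreducible* if there are no subspaces $U,V\subset\mathbb Q^d$ with $0<\dim U=\dim V<d$ and all $L_iU\subset V$;
* *coprime* if $|\det P\det P'|\ge1$ whenever $P,P'\in\mathrm{GL}_d(\mathbb Q)$ and all $PL_iP'$ are integral;
* *pre-commuting* if the $PL_i$ commute for some $P\in\mathrm{GL}_d(\mathbb Q)$.

In the last case $\det(\sum_i x_iL_i)=\prod_{j=1}^d\sum_ia_{ij}x_i$ over $\mathbb C$, and we put $H(L)=\prod_j\sum_i|a_{ij}|$. The next result sharpens [CL2, Theorem 1.7 and Corollary 1.8].

**Corollary 3.** *If $L_0,\dots,L_k$ are nonzero, irreducible, coprime and pre-commuting, then every finite nonempty $A\subset\mathbb Z^d$ satisfies*
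$$|L_0A+\dots+L_kA|\ge H(L)|A|-O(|A|^{1-1/d}).$$
*For two matrices the pre-commuting hypothesis is automatic.*

### The method

The proof in [BS] rests on two observations about the residue classes of $A$. First, a sparse class contributes more than its share to the sumset. Second, either mixing classes produces many new sums, or a class is invariant, to a finer modulus, under differences coming from $A$. Iterating this invariance shows that the class is fully distributed. The argument is run for each coefficient separately, and the conclusions are combined by the Chinese remainder theorem.

We use this argument with residue classes replaced by *windows*. A window is the product of a real cube and a residue class. Let $\omega(R)$ be the maximum of $|A\setminus(A+u)|$ over vectors $u$ of length at most $R$ in a fixed lattice $Q\mathcal O$. Suppose that $A$ is dense in a box of side $N$ and $|S(A)|\le H|A|$. The dichotomy gives
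$$\omega(Q)\le\varepsilon\,\omega(R)\qquad\text{for some }R=R(\varepsilon).$$
A stability estimate for the continuous problem gives
$$\omega(R)\le C\omega(Q)+CRN^{d-1},$$
with $C$ independent of $R$. Together these force $\omega(Q)=O(N^{d-1})$. We can then pass from the continuous inequality to the discrete one at a cost of $O(N^{d-1})$.

The use of local densities and of a pigeonhole over scales follows [KP2] and [CL2]. Here every loss is bounded by a small multiple of $\omega(R)$, rather than of $|A|$.

## 2. Notation and tools

Fix a $\mathbb Z$-basis $e_1=1,e_2,\dots,e_d$ of $\mathcal O$. It identifies $K_\infty=K\otimes\mathbb R=\prod_{v\mid\infty}K_v$ with $\mathbb R^d$, and $\mathcal O$ with $\mathbb Z^d$. Let $\|\cdot\|$ be the sup norm in these coordinates. Unless stated otherwise, constants depend only on the $\lambda_i$ and this basis.

For a finite set $T$ of finite places, put
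$$K_T=\prod_{v\in T}K_v,\qquad G=K_\infty\times K_T.$$
We embed $K$ diagonally in $G$ and write $x=(x_\infty,x_T)$. For a fractional ideal $\mathfrak a$, let $\mathfrak a_T=\prod_{v\in T}\mathfrak a\mathcal O_v$. By the Chinese remainder theorem, $\mathfrak a$ is dense in $\mathfrak a_T$. Haar measure $\mu$ on $G$ is normalised by $\mu([0,1]^d\times\mathcal O_T)=1$. If $T=\emptyset$, then $K_T$ is a point.

For an infinite place $v$ with embedding $\sigma_v$, put
$$n_v=\dim_{\mathbb R}K_v,\qquad a_v=\sum_i|\sigma_v\lambda_i|,\qquad H_v=a_v^{n_v}.$$
For finite $v$, put $H_v=\max_i|\lambda_i|_v$, where $|x|_v$ is the factor by which $x$ scales Haar measure on $K_v$. Then $H=\prod_vH_v$. Call $T$ *admissible* if it contains every prime occurring in $\mathfrak b$, so that $H_v=1$ for finite $v\notin T$.

We use the Brunn–Minkowski and Prékopa–Leindler inequalities [G]. The latter says the following for nonnegative measurable functions on $\mathbb R^n$ and weights $\theta_i>0$ with sum $1$: if $g(\sum\theta_iy_i)\ge\prod f_i(y_i)^{\theta_i}$ for all $y_i$, then $\int g\ge\prod(\int f_i)^{\theta_i}$.

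We also use the continuous $3k-4$ theorem ([R]; see also [dR]). For compact $Y,Y'\subset\mathbb R$ of positive measure,
$$\operatorname{vol}(Y+Y')\ge\operatorname{vol}Y+\operatorname{vol}Y'+\min\{\operatorname{vol}Y,\ \operatorname{vol}Y',\ \operatorname{diam}Y-\operatorname{vol}Y\}.\tag{1}$$

Finally we need a reduction to dense sets. It is due to Conlon and Lim [CL2, Section 5]; see also [Y2, Lemma 3.4]. We include a proof in Section 7.

**Lemma 4.** *There is $\alpha>0$ with the following property. If $A\subset\mathbb C$ is finite and nonempty with $|S(A)|\le H|A|$, then there are a positive integer $N$ and a set $A'\subset\mathcal O\cap[0,N)^d$ with $|A'|=|A|\ge\alpha N^d$ and $|S(A')|\le|S(A)|$.*

Fix this $\alpha$. Call $A$ an *$N$-model* if
$$A\subset\mathcal O\cap[0,N)^d,\qquad |A|\ge\alpha N^d,\qquad |S(A)|\le H|A|.$$

## 3. Three continuous inequalities

In this section $\lambda_0=1$. For a finite set $\Sigma$ of places, let $G_\Sigma=\prod_{v\in\Sigma}K_v$, with a product Haar measure $\mu$, and let $H_\Sigma=\prod_{v\in\Sigma}H_v$. The normalisation of the measures affects only constants. All functions are nonnegative, bounded, Borel and compactly supported.

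The first lemma extends the continuous inequalities of [KP1, CL2] to include finite places.

**Lemma 5.** *If $g(\sum_i\lambda_ix_i)\ge\prod_if_i(x_i)$ for all $x_0,\dots,x_k\in G_\Sigma$, then $\int g\ge H_\Sigma\int\prod_if_i$. In particular, $\mu(S(X))\ge H_\Sigma\mu(X)$ for compact $X$.*

*Proof.* For a single place $v$, we claim that the hypothesis gives
$$\int g\ge H_v\prod_i\|f_i\|_{p_i},\tag{2}$$
for exponents $p_i\in[1,\infty]$ that do not depend on the functions and satisfy $\sum1/p_i=1$.

If $v$ is infinite, write $\sigma_v\lambda_i=a_v\theta_i\zeta_i$ with $\theta_i>0$ and $|\zeta_i|=1$. Apply Prékopa–Leindler to $g(a_v\,\cdot)$ and the functions $f_i(\zeta_i^{-1}\cdot)^{1/\theta_i}$. This gives (2) with $p_i=1/\theta_i$.

If $v$ is finite, choose $j$ with $|\lambda_j|_v=H_v$. Integrate over $x_j$ and take the supremum over the other variables. This gives (2) with $p_j=1$ and all other $p_i=\infty$.

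Now induct on $|\Sigma|$, the empty case being trivial. Write $G_\Sigma=G'\times K_v$. By (2), the functions $H_v^{-1}\int g(x,\cdot)$ and $\|f_i(x,\cdot)\|_{p_i}$ satisfy the hypothesis on $G'$. Hence
$$\int g\ge H_\Sigma\int_{G'}\prod_i\|f_i(x,\cdot)\|_{p_i}\,dx.$$
Hölder's inequality finishes the proof. ∎

The next lemma says that sparse regions produce a gain.

**Lemma 6.** *Suppose that $H_v=\max_{i\ge1}|\lambda_i|_v$ for every finite $v\in\Sigma$. Then there is $c>0$, depending also on $\Sigma$, with the following property. Let $V\subset G_\Sigma$ be a bounded Borel set, let $\varphi$ vanish outside $V$, and suppose that $g(\sum_i\lambda_ix_i)\ge\varphi(x_0)$ for all $x_0,\dots,x_k\in V$. Then*
$$\int g\ge H_\Sigma\int\varphi+c\int_V(\sup\varphi-\varphi).$$

*Proof.* We first show that nonempty compact sets $U\subset V$ satisfy
$$\mu(U+\lambda_1V+\dots+\lambda_kV)\ge H_\Sigma\mu(U)+c\,\mu(V\setminus U).\tag{3}$$
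We induct on $|\Sigma|$. For $\Sigma=\emptyset$ we have $U=V$ and there is nothing to prove. Otherwise write $G_\Sigma=G'\times K_v$, and let $H',c'$ be the constants for $G'$.

There is $\kappa>0$ with the following property. If $Y_0,\dots,Y_k\subset K_v$ are nonempty and compact, $0\le s\le t$, $\mu(Y_0)\ge s$, and $\mu(Y_i)\ge t$ for $i\ge1$, then
$$\mu\Big(\sum_i\lambda_iY_i\Big)\ge H_v\big(s+\kappa(t-s)\big).\tag{4}$$
For finite $v$ this holds with $\kappa=1$, by the hypothesis on $H_v$. For infinite $v$, put $a=a_v>1$ and $n=n_v\in\{1,2\}$. Brunn–Minkowski gives the lower bound
$$\big(s^{1/n}+(a-1)t^{1/n}\big)^n\ge a^ns+(a-1)^n(t-s),$$
so $\kappa=(1-1/a)^n$ works.

Let $f_U,f_V,f$ be the functions on $G'$ giving the fibre measures of $U$, of $V$, and of the sumset in (3). They are upper semicontinuous. So $U_t=\{f_U\ge t\}$ and $V_t=\{f_V\ge t\}$ are compact for $t>0$, and $f_U$ attains its maximum $M$ at a point $x_*$ of the projection of $U$. By (4),
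$$\{f\ge H_vt\}\supset U_t+\sum_{i\ge1}\lambda_iV_t\qquad(0<t\le M),$$
$$\{f\ge H_v(M+\kappa(t-M))\}\supset x_*+\sum_{i\ge1}\lambda_iV_t\qquad(t>M).$$
The last set has measure at least $\delta\mu(V_t)$, where $\delta>0$ is the factor by which $\lambda_1$ scales measure on $G'$. Integrating over levels gives
$$\int f\ge H_v\int_0^M\big(H'\mu(U_t)+c'\mu(V_t\setminus U_t)\big)\,dt+H_v\kappa\delta\int_M^\infty\mu(V_t)\,dt.$$
This proves (3) with $c=H_v\min(c',\kappa\delta)$.

Now let $U\subset V$ be nonempty bounded Borel sets. Approximating $U$ and $V\setminus U$ from inside by compact sets, we see that the right side of (3) is a lower bound for the measure of any Borel set containing the sumset. For $0<s<\sup\varphi$ we have
$$\{g>s\}\supset\{\varphi>s\}+\sum_{i\ge1}\lambda_iV.$$
Apply the bound with $U=\{\varphi>s\}$ and integrate over $s$. ∎

The third lemma is a weak stability estimate. What matters is that it is linear in the deficit.

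**Lemma 7.** *Let $T$ be admissible. There is $C$, depending also on $T$, such that for all $N\ge1$, all compact $X\subset[0,N]^d\times\mathcal O_T$ and all $h\in K_\infty\times\{0\}$,*
$$\mu\big(X\setminus(X+h)\big)\le C\big(\mu(S(X))-H\mu(X)\big)+C\|h\|N^{d-1}.$$

*Proof.* Fix $0<\theta<1$ and put $c=\min(1,2^{(1-\theta)/\theta}-1)$. Let $n\in\{1,2\}$ and $h\in\mathbb R^n$. For compact $Y\subset\mathbb R^n$ of diameter at most $\ell$, put
$$\psi(Y)=\big(\operatorname{vol}(Y\setminus(Y+h))-|h|\ell^{n-1}\big)_+.$$
We claim that for every compact $Y'\subset\mathbb R^n$,
$$\operatorname{vol}(\theta Y+(1-\theta)Y')\ge(\operatorname{vol}Y+c\psi(Y))^\theta(\operatorname{vol}Y')^{1-\theta}.\tag{5}$$

First let $n=1$. Write $p=\operatorname{vol}Y$, $q=\operatorname{vol}Y'$ and $s=\psi(Y)\le p$. We may assume $p,q>0$. Since $Y\cup(Y+h)$ lies in an interval of length $\operatorname{diam}Y+|h|$, we have $s\le\operatorname{diam}Y-p$. By (1), the left side of (5) is at least
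$$\min\{\theta(p+s)+(1-\theta)q,\ \theta p+2(1-\theta)q\}\ge\min\{(p+s)^\theta q^{1-\theta},\ p^\theta(2q)^{1-\theta}\}.$$
Both terms are at least $(p+cs)^\theta q^{1-\theta}$, which proves (5).

For $n=2$, slice by lines parallel to $h$, apply the case $n=1$ to the slices, and apply Prékopa–Leindler in the orthogonal direction. The projection of $Y$ has length at most $\ell$, so the integral of $\psi$ over the slices of $Y$ is at least $\psi(Y)$. This proves (5).

The quantity $\mu(X\setminus(X+h))$ is subadditive in $h$. So it suffices to prove the lemma when $h$ lies in one archimedean factor $K_v$. Write $G=G'\times K_v$, $n=n_v$ and $\theta_i=|\sigma_v\lambda_i|/a_v$. The fibres $X_x$, for $x\in G'$, have diameter at most some $\ell=O(N)$. They are empty outside a set of measure $O(N^{d-n})$. Put $f(x)=\operatorname{vol}X_x$ and $\psi(x)=\psi(X_x)\le f(x)$. Then
$$\int\psi\ge\mu(X\setminus(X+h))-O(\|h\|N^{d-1}).\tag{6}$$

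We can write $\sum_i\lambda_iX_{x_i}=a_v(\theta_0X_{x_0}+(1-\theta_0)Y')$, where Brunn–Minkowski gives $(\operatorname{vol}Y')^{1-\theta_0}\ge\prod_{i\ge1}f(x_i)^{\theta_i}$. By (5) with $\theta=\theta_0$, the fibre of $S(X)$ over $\sum\lambda_ix_i$ has measure at least
$$H_v\,\big(f(x_0)+c\psi(x_0)\big)^{\theta_0}\prod_{i\ge1}f(x_i)^{\theta_i}.$$
Apply Lemma 5 on $G'$, and use $(1+y)^{\theta_0}\ge1+(2^{\theta_0}-1)y$ for $0\le y\le1$. We get
$$\mu(S(X))\ge H\int(f+c\psi)^{\theta_0}f^{1-\theta_0}\ge H\mu(X)+Hc(2^{\theta_0}-1)\int\psi.$$
Together with (6), this proves the lemma. ∎

## 4. Translation by long vectors

For a finite set $A\subset\mathcal O$ and a positive integer $Q$, define
$$\partial(u)=|A\setminus(A+u)|,\qquad \omega(R)=\max\{\partial(u):u\in Q\mathcal O,\ \|u\|\le R\}.$$
The function $\partial$ is even and subadditive. In particular $\omega(nQ)\le n\,\omega(Q)$ for positive integers $n$. For models, the factor $n$ can be replaced by a constant at the cost of a boundary term.

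**Proposition 8.** *For each $Q$ there is $C_Q$ such that every $N$-model $A$ satisfies*
$$|S(A)|\ge H|A|-C_Q\,\omega(Q),\tag{7}$$
$$\omega(R)\le C_Q\,\omega(Q)+C_QRN^{d-1}\qquad\text{for all }R\ge0.\tag{8}$$

*Proof.* Normalise $\lambda_0=1$. Let $T$ consist of the primes occurring in $\mathfrak b$ or dividing $Q$. Put
$$\mathcal D=[0,Q]^d\times(Q\mathcal O)_T,\qquad \mathcal D'=\mathcal P\times(Q\mathfrak b)_T,$$
where $\mathcal P$ is a fundamental parallelepiped of the lattice $Q\mathfrak b\subset K_\infty$. Both sets have measure $1$. The translates $a+\mathcal D$ with $a\in\mathcal O$ are disjoint up to null sets. Indeed, an overlap of positive measure forces $a-a'\in Q\mathcal O$ and $\|a-a'\|<Q$.

The set $S(\mathcal D)$ is a bounded subset of $K_\infty\times(Q\mathfrak b)_T$. So $S(\mathcal D)\subset E+\mathcal D'$ for some finite $E\subset Q\mathfrak b$. Since $Q\mathfrak b=S(Q\mathcal O)$, there is a finite $U\subset Q\mathcal O$, independent of $A$, with $E\subset S(U)$. Put
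$$A^\circ=\{a\in A:a+U\subset A\},\qquad X=A^\circ+\mathcal D.$$
Then $\mu(X)=|A^\circ|$ and $|A\setminus A^\circ|\le\sum_{u\in U}\partial(u)=O_Q(\omega(Q))$. Moreover
$$S(X)\subset S(A^\circ)+S(U)+\mathcal D'\subset S(A)+\mathcal D',$$
so $\mu(S(X))\le|S(A)|$. Lemma 5 now gives (7).

Since $|S(A)|\le H|A|$, we also have
$$\mu(S(X))-H\mu(X)\le H|A\setminus A^\circ|=O_Q(\omega(Q)).$$
For $u\in Q\mathcal O$ we have $X+u=X+(u_\infty,0)$. Hence Lemma 7, with $N+Q$ in place of $N$, gives
$$|A^\circ\setminus(A^\circ+u)|=\mu(X\setminus(X+u))=O_Q\big(\omega(Q)+\|u\|N^{d-1}\big).$$
As $\partial(u)\le|A\setminus A^\circ|+|A^\circ\setminus(A^\circ+u)|$, this proves (8). ∎

## 5. The Balog–Shakan dichotomy in windows

This section proves the main step. It is essential that $Q$ does not depend on $\varepsilon$.

**Proposition 9.** *There is a positive integer $Q$ with the following property. For every $\varepsilon>0$ there is $R$ such that every $N$-model with $N\ge R$ satisfies $\omega(Q)\le\varepsilon\,\omega(R)$.*

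### 5.1. Windows

A *window* in $G=K_\infty\times K_T$ is a set $W=[0,r)^d\times P$, where $P=\mathfrak a_T$ for a nonzero ideal $\mathfrak a\subset\mathcal O$, and $r$ is a positive integer lying in $\mathfrak a$. For finite $X\subset K$, define its local density
$$F_W^X(x)=\frac{|X\cap(x+W)|}{\mu(W)}.$$
Then $\int F^X_W=|X|$.

Every translate of $W$ contains at most $\mu(W)$ points of $\mathcal O$. Indeed, the points of $\mathcal O$ with $T$-component in a given coset of $P$, if there are any, form a coset of a subgroup of index $[\mathcal O_T:P]$ containing $r\mathcal O$. Such a coset has $r^d/[\mathcal O_T:P]=\mu(W)$ points in each translate of $[0,r)^d$. Thus $F_W^X\le1$ when $X\subset\mathcal O$.

**Lemma 10.** *Let $0<\rho\le r$ and $\Omega=[-\rho,\rho]^d\times P$. There is a Borel function $\eta_X\ge0$ such that $|F_W^X(x+y)-F_W^X(x+y')|\le\eta_X(x)$ for all $x\in G$ and $y,y'\in\Omega$, and*
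$$\int\eta_X\le3^d\,\frac\rho r\sum_{l=1}^d|X\triangle(X-re_l)|.$$

*Proof.* The function $F_W^X$ is invariant under $\{0\}\times P$. Pass from $y$ to $y'$ by changing one real coordinate at a time. Changing the $l$-th coordinate changes the count by
$$\pm\big(|X\cap(\Pi+re_l)|-|X\cap\Pi|\big)$$
for a slab $\Pi\subset x+\Pi_l$. Here $\Pi_l$ is the product of $[-\rho,\rho]$ in coordinate $l$, of $[-\rho,r+\rho]$ in the other real coordinates, and of $P$. We may regard $re_l$ as an element of $K$ in this formula, because its $T$-component lies in $P$. So we can take
$$\eta_X(x)=\mu(W)^{-1}\sum_l\big|(X\triangle(X-re_l))\cap(x+\Pi_l)\big|.$$
The integral bound follows from $\mu(\Pi_l)\le3^d(\rho/r)\mu(W)$. ∎

### 5.2. Choice of $Q$

For $0\le j\le k$, let $\mathfrak d_j=\lambda_j\mathfrak b^{-1}$. These are integral ideals, unchanged by rescaling the tuple, and
$$\mathfrak d_0+\dots+\mathfrak d_k=\mathcal O.\tag{9}$$
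Let $T_j$ be the set of primes dividing $\mathfrak d_j$.

Divide the tuple by $\lambda_j$ and relabel so that index $j$ becomes $0$. We call this the *$j$-th normalisation*. In it $\mathfrak d_j=\mathfrak b^{-1}$, so $T_j$ is admissible and $\lambda_i\mathfrak d_j\subset\mathcal O$ for all $i$. Also $H_v>1=|\lambda_0|_v$ for $v\in T_j$. Thus Lemma 6 applies to $K_\infty\times K_{T_j}$, with $H_\Sigma=H$.

Let $c_0\in(0,1]$ be a constant that works in Lemma 6 for all $k+1$ normalisations. Put
$$\gamma=2^{-d-3}\alpha,\qquad \beta=\frac{c_0\gamma}{H+1}<\gamma,$$
and fix an integer $L>2\cdot3^d/\beta$. Choose a positive integer $Q_1$ with $Q_1\lambda_i/\lambda_j\in\mathcal O$ for all $i,j$, and set
$$Q=L!\,Q_1.$$
Finally choose $m_0\ge0$ such that $(\mathfrak d_j^{m_0})_{T_j}\subset(Q\mathcal O)_{T_j}$ for all $j$. All these constants depend only on the tuple and the basis.

**Lemma 11.** *There is a constant $C_*$ with the following property. For every integer $m\ge C_*$, every $j$, and every $h\in Q\mathfrak d_j^{m+m_0}$, there is $R=R(m,j,h)$ such that every $N$-model with $N\ge R$ satisfies*
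$$\partial(h)\le\frac{C_*}m\,\omega(R).$$

*Proof of Proposition 9 from Lemma 11.* Take $m\ge C_*$ with $d(k+1)C_*/m\le\varepsilon$. By (9), no prime divides all the $\mathfrak d_j$, so $\sum_j\mathfrak d_j^{m+m_0}=\mathcal O$. We can therefore write $Qe_l=\sum_jh_{jl}$ with $h_{jl}\in Q\mathfrak d_j^{m+m_0}$. Let $R$ be the largest of the numbers $R(m,j,h_{jl})$. Then
$$\omega(Q)\le\sum_l\partial(Qe_l)\le\sum_{j,l}\partial(h_{jl})\le\varepsilon\,\omega(R).\qquad∎$$

### 5.3. Proof of Lemma 11

Use the $j$-th normalisation, and write $\mathfrak d=\mathfrak d_j$ and $T=T_j$. **Implied constants in this proof do not depend on $m$, $h$, $N$ or $A$.**

For $0\le n\le m$, put $P_n=(Q\mathfrak d^{m-n})_T$. For $n<m$ we have $P_n\subset P_{n+1}$ and $\lambda_iP_n\subset P_{n+1}$. Put
$$w=h/L!,\qquad u=w/\lambda_1.$$
By the choice of $Q_1$, both $u$ and $w$ lie in $\mathfrak d^{m+m_0}\subset\mathcal O$. By the choice of $m_0$, we have $u_T,w_T\in P_0$.

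Fix a positive integer $M=O(1)$ with $\sum_{i\ge1}\lambda_i[0,1]^d\subset[-M,M]^d$. Choose a positive integer $r_0\in Q\mathfrak d^m$ with $r_0\ge L\|u\|+\|h\|$, and set
$$r_n=(mM)^nr_0,\qquad B_n=[0,r_n)^d\times P_n,\qquad R=r_m.$$

Let $A$ be an $N$-model with $N\ge R$. Write $\omega=\omega(R)$, so that $\omega\le|A|$, and write $F_n=F^A_{B_n}$. Each $F_n$ takes values in $[0,1]$, has integral $|A|$, and vanishes outside a set of measure $(2N)^d$.

For $n<n'$, the window $B_{n'}$ is a finite disjoint union of translates $t+B_n$ with $t\in B_{n'}$. So $F_{n'}$ is the average of the corresponding functions $F_n(\cdot+t)$.

**Step 1: choosing two consecutive scales.**

Let $t\in B_m$. Since $Q\mathcal O$ is dense in $P_m$, there is $y\in Q\mathcal O$ with $(t-y)_T\in P_0$. After adding an element of $r_0\mathcal O$ to $y$, we may assume $t-y\in B_0$. Then $\|y\|\le R$, so
$$\|F_0(\cdot+y)-F_0\|_1\le|A\triangle(A-y)|\le2\omega.$$
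Lemma 10 with $\rho=r=r_0$ gives $\|F_0(\cdot+t-y)-F_0\|_1=O(\omega)$. Hence $\|F_0(\cdot+t)-F_0\|_1=O(\omega)$. Averaging gives $\|F_m-F_0\|_1=O(\omega)$.

The numbers $I_n=\int\min(F_n,\beta)$ are nondecreasing by concavity, and $I_m-I_0=O(\omega)$. Choose $n<m$ with
$$J:=I_{n+1}-I_n=O(\omega/m).$$

From now on write $B=B_n$, $W=B_{n+1}$, $F^X=F^X_W$ and $F=F^A$. Let $t$ be uniformly distributed over the translations in a tiling of $W$ by sets $t+B$. Put $f_t=F_n(\cdot+t)$, so that $F=\mathbb E f_t$. Define
$$V_t=\{f_t>0\},\qquad \Theta_t=\{f_t\ge\beta/2\},\qquad Z=\{F<\beta\},$$
$$\tau=\int_ZF,\qquad b_t=\mu(Z^c\setminus\Theta_t).$$
Thus $V_t$ records the nonempty small windows, $\Theta_t$ the well-populated small windows, and $\tau$ the mass in sparse large windows.

The function $\min(F,\beta)-\mathbb E\min(f_t,\beta)$ equals $\mathbb E(f_t-\beta)_+$ on $Z$ and $\mathbb E(\beta-f_t)_+$ on $Z^c$. Therefore
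$$J=\mathbb E\int_Z(f_t-\beta)_++\mathbb E\int_{Z^c}(\beta-f_t)_+.$$
Since $f_t\le\beta1_{V_t}+(f_t-\beta)_+$, and $\beta-f_t>\beta/2$ outside $\Theta_t$, it follows that
$$\tau\le\beta\,\mathbb E\mu(V_t\cap Z)+J,\qquad \mathbb Eb_t\le2J/\beta.\tag{10}$$
Since $F\le1$, we also have
$$\int_{V_t^c}F\le\int_{\Theta_t^c}F\le\tau+b_t.\tag{11}$$

**Step 2: local lower bounds for the sumset.**

Put
$$D=A\setminus(A-h),\qquad D_p=(A+pw)\setminus A\quad(1\le p<L).$$
Thus $|D|=\partial(h)$. Apply Lemma 10 to $W$ with $\rho=Mr_n=r_{n+1}/m$, so that $\Omega=[-\rho,\rho]^d\times P_{n+1}$. Let $\eta=\eta_A+\sum_p\eta_{D_p}$. Since $|D_p\triangle(D_p-y)|\le2|A\triangle(A-y)|$ for all $y$, we have
$$\int\eta=O(\omega/m).\tag{12}$$
Taking $C_*$ large, we may assume that $\int\eta\le|A|/4$.

Define $g_t(z)=F^{S(A)}\big(z+(\lambda_1+\dots+\lambda_k)t\big)$. Then
$$\int g_t=|S(A)|\le H|A|.$$
We claim that for every $x_0\in G$,
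$$g_t\Big(\sum_i\lambda_ix_i\Big)\ge F(x_0)-\eta(x_0)\qquad\text{if }x_1,\dots,x_k\in V_t,\tag{13}$$
$$g_t\Big(\sum_i\lambda_ix_i\Big)\ge F(x_0)+\frac{F^D(x_0)}{L!}-\eta(x_0)\qquad\text{if }x_1,\dots,x_k\in\Theta_t.\tag{14}$$

To prove (13), choose $a_i\in A\cap(x_i+t+B)$ for $i\ge1$. Put
$$a=\sum_{i\ge1}\lambda_ia_i,\qquad y=\sum_{i\ge1}\lambda_i(x_i+t-a_i).$$
Then $y\in-\sum_{i\ge1}\lambda_iB\subset\Omega$, and
$$g_t\Big(\sum_i\lambda_ix_i\Big)=F^{S(A)-a}(x_0+y).$$
Since $S(A)-a\supset A$, this is at least $F(x_0+y)\ge F(x_0)-\eta_A(x_0)$. This proves (13).

For (14), the set $E=A\cap(x_1+t+B)$ has at least $\beta\mu(B)/2$ elements. The $L$ sets $E,E+u,\dots,E+(L-1)u$ are subsets of $\mathcal O$. They all lie in a union of $3^d$ translates of $B$, because $u_T\in P_n$ and $L\|u\|\le r_n$. That union contains at most $3^d\mu(B)$ points of $\mathcal O$. By the choice of $L$, two of the sets meet.

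We may therefore choose $a_1\in E$ so that $a_1+pu\in A$ for some $1\le p<L$. With this choice, $S(A)-a$ contains $A\cup(A+pw)$, which is the disjoint union of $A$ and $D_p$. Hence
$$g_t\Big(\sum_i\lambda_ix_i\Big)\ge F(x_0+y)+F^{D_p}(x_0+y)\ge F(x_0)+\sup_{y'\in\Omega}F^{D_p}(x_0+y')-\eta(x_0).$$
Now iterate the difference $pw$. Since $h=(L!/p)\,pw$,
$$D+h=(A+h)\setminus A\subset\bigcup_{0\le s<L!/p}(D_p+spw).$$
Each $h-spw$ here is an integer multiple of $w$ of norm at most $\|h\|$, so it lies in $\Omega$. It follows that
$$F^D(x_0)\le L!\,\sup_{y'\in\Omega}F^{D_p}(x_0+y').$$
This proves (14).

**Step 3: sparse windows carry little mass.**

We claim that for every $t$,
$$H|A|\ge H\Big(|A|-\tau-\int\eta\Big)+c_0\gamma\,\mu(V_t\cap Z)-4(H+1)b_t.\tag{15}$$
Note first that both $\tau$ and $\gamma\mu(V_t)$ are at most $\gamma(2N)^d\le|A|/8$. If $b_t>|A|/4$, the right side of (15) is therefore negative, and (15) holds.

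Suppose that $b_t\le|A|/4$, and let $\varphi=(F-\eta)_+1_{V_t}$. By (11),
$$\int\varphi\ge|A|-\tau-b_t-\int\eta\ge|A|/4.$$
As $\mu(V_t)\le(2N)^d$, this gives $\sup\varphi\ge2\gamma$. On $V_t\cap Z$ we have $\varphi<\beta<\gamma$. So (13) and Lemma 6 give
$$H|A|\ge\int g_t\ge H\int\varphi+c_0\gamma\,\mu(V_t\cap Z),$$
which implies (15).

Average (15) over $t$, and use (10) together with $c_0\gamma=(H+1)\beta$. We obtain
$$0\ge-H\tau-H\int\eta+(H+1)(\tau-J)-8(H+1)J/\beta.$$
The net coefficient of $\tau$ is $1$. By (12) and the bound on $J$,
$$\tau=O(\omega/m).\tag{16}$$

**Step 4: well-populated windows force invariance.**

By (14), we may apply Lemma 6 with $V=\Theta_t$ and $\varphi=(F+F^D/L!-\eta)_+1_{\Theta_t}$. Discard the gain term. Since $D\subset A$, we have $F^D\le F$. So (11) gives
$$|A|\ge\int\varphi\ge|A|+\frac{|D|}{L!}-\int\eta-2(\tau+b_t).$$
Average over $t$ and use (10), (12) and (16). This yields $\partial(h)=|D|=O(\omega/m)$, which proves Lemma 11. ∎

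## 6. Proofs of the main results

**Proof of Theorem 1.** We may assume $|S(A)|\le H|A|$. By Lemma 4, we may then assume that $A$ is an $N$-model. Take $Q$ from Proposition 9 and $C_Q$ from Proposition 8. Then take $R$ from Proposition 9 with $\varepsilon=1/(2C_Q)$. None of these constants depends on $A$.

If $N<R$, then $|A|\le R^d$ and the theorem holds with $C=HR$. Otherwise Proposition 9 and (8) give
$$\omega(Q)\le\frac{\omega(R)}{2C_Q}\le\frac12\omega(Q)+\frac12RN^{d-1}.$$
Hence $\omega(Q)\le RN^{d-1}\le R(|A|/\alpha)^{1-1/d}$. Now (7) gives the theorem. ∎

**Proof of Corollary 2.** The lower bound is Theorem 1. The upper bound is the construction of [KP1, CL2].

Let $\mathcal B\subset K_\infty$ be the product of the unit balls of the factors $K_v$, and let $\rho\ge1$. Then
$$|\mathcal O\cap\rho\mathcal B|=\operatorname{vol}(\mathcal B)\rho^d+O(\rho^{d-1}).$$
The set $S(\mathcal B)$ is a product of balls, with volume $\operatorname{vol}(\mathcal B)\prod_{v\mid\infty}H_v$. The lattice $\mathfrak b$ has covolume $\operatorname{Nm}(\mathfrak b)$. Thus
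$$|S(\mathcal O\cap\rho\mathcal B)|\le|\mathfrak b\cap\rho S(\mathcal B)|=H\operatorname{vol}(\mathcal B)\rho^d+O(\rho^{d-1}).$$
Take the least positive integer $\rho$ with $|\mathcal O\cap\rho\mathcal B|\ge n$. Any $n$-element subset $A$ of this set satisfies $|S(A)|\le Hn+O(n^{1-1/d})$.

For sharpness, let $\lambda=2^{1/d}$, so that $H=(1+\lambda)^d$. For large $N$, put $n_i=\lfloor N\lambda^{-i}\rfloor$ for $0\le i<d$, and put $n_{-1}=2n_{d-1}$. Let
$$A=\Big\{\sum_{i=0}^{d-1}a_i\lambda^i:\ a_i\in\mathbb Z,\ 0\le a_i<n_i\Big\}.$$
Then $|A|=\prod_{i=0}^{d-1}n_i$ and $|A+\lambda A|\le\prod_{i=0}^{d-1}(n_i+n_{i-1}-1)$.

Write $n_{i-1}/n_i=\lambda e^{\delta_i}$. We have $\delta_i=O(1/N)$ and $\sum\delta_i=0$, so $\prod(1+\lambda e^{\delta_i})=H+O(N^{-2})$. For some $c>0$ and all large $N$, it follows that
$$\frac{|A+\lambda A|}{|A|}\le\prod_i\Big(1+\lambda e^{\delta_i}-\frac1{n_i}\Big)\le H-\frac cN.$$
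Since $|A|\asymp N^d$, the exponent cannot be lowered. ∎

**Proof of Corollary 3.** We reduce to dilates, as in [CL2]. Choose $P$ so that the $PL_i$ commute, and let $K$ be the unital $\mathbb Q$-algebra they generate. A $K$-invariant subspace $U$ satisfies $L_iU\subset P^{-1}U$. By irreducibility, $\mathbb Q^d$ is therefore a faithful simple module over the commutative algebra $K$. So $K$ is a field of degree $d$, and we can identify $\mathbb Q^d$ with $K$ so that $PL_i$ is multiplication by some $\lambda_i\in K^\times$.

The subfield $K'$ generated by the $\lambda_i/\lambda_0$ satisfies $L_iK'\subset P^{-1}(\lambda_0K')$. Hence $K'=K$, and Theorem 1 applies.

Let the columns of $M_1$ and $M_2$ be $\mathbb Z$-bases of $\mathcal O$ and $\mathfrak b$. The matrices $M_2^{-1}PL_iM_1$ are integral, so coprimality gives $|\det P|\ge\operatorname{Nm}(\mathfrak b)$. Therefore
$$H(L)=|\det P|^{-1}\prod_\sigma\sum_i|\sigma\lambda_i|\le H.$$
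Since $|\sum L_iA|=|S(A)|$, the bound follows.

Finally, in an irreducible pair of nonzero matrices $L_0$ is invertible. For $d=1$ this is clear, and for $d\ge2$ a line in $\ker L_0$ would violate irreducibility. So we can take $P=L_0^{-1}$. ∎

## 7. Proof of Lemma 4

The argument follows the strategy of [CL2]. We use Freiman's theorem, the Plünnecke–Ruzsa inequality, Ruzsa's covering lemma and Minkowski's second theorem, all in their standard forms [TV]. We may assume that $|A|\ge2$, that $0\in A$, and that all $\lambda_i\in\mathcal O$.

**Step 1: an $\mathcal O$-linear progression.**

Call a set *small* if it is covered by $O(1)$ translates of $A-A$. By the covering lemma, $X$ is small whenever $|X+A|=O(|A|)$.

For $\nu=\lambda_i/\lambda_0$ with $i\ge1$, we have $|A+\nu A|\le H|A|$, so $\nu A$ is small. By Plünnecke–Ruzsa, every fixed iterated sum and difference set of $A$ has size $O(|A|)$, and hence is small. It follows that sums and differences of small sets are small, and that $\nu X$ is small when $X$ is.

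Thus each fixed element of $\mathbb Z[\lambda_1/\lambda_0,\dots,\lambda_k/\lambda_0]$ maps small sets to small sets. This ring contains $q\mathcal O$ for some positive integer $q$.

By Freiman's theorem, $A$ lies in a progression
$$P=\Big\{\sum_{j=1}^sn_jg_j:\ n_j\in\mathbb Z,\ |n_j|\le N_j\Big\},$$
where $s=O(1)$, the $N_j$ are positive integers, and $\prod N_j=O(|A|)$. Since $|P+A|\le|P+P|=O(|A|)$, the set $P$ is small. Hence
$$\Big|\sum_le_lP\Big|=\Big|\sum_lqe_lP\Big|=O(|A|).$$

Let $\Lambda=\mathcal O^s$, $\pi(x)=\sum x_jg_j$ and $\|x\|_\Lambda=\max_j\|x_j\|/N_j$. Write $\Lambda(t)=\{x\in\Lambda:\|x\|_\Lambda\le t\}$. For a constant $C_0\ge1$, the following hold.

* (a) $\Lambda$ is a finitely generated torsion-free $\mathcal O$-module of rank $O(1)$, and $\pi:\Lambda\to\mathbb C$ is $\mathcal O$-linear.
* (b) $\|\cdot\|_\Lambda$ is a norm on $\Lambda\otimes_{\mathbb Z}\mathbb R$ with $\|yx\|_\Lambda\le C_0\|y\|\|x\|_\Lambda$ for $y\in\mathcal O$.
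* (c) $A\subset\pi(\Lambda(1))$ and $|\pi(\Lambda(1))|=O(|A|)$.

**Step 2: removing short relations.**

Put $t=2C_0\sum_i\|\lambda_i\|\ge2$. Suppose that $\pi(z)=0$ for some nonzero $z\in\Lambda(t)$. Then $\pi$ vanishes on $\Lambda\cap Kz$. Replace $\Lambda$ by $\Lambda/(\Lambda\cap Kz)$, with the quotient norm. Properties (a) and (b) persist, and the rank drops.

Every point of the real span of $\mathcal Oz$ is within $dC_0t$ of $\mathcal Oz$. So every lattice point of the new unit ball lifts to $\Lambda(1+dC_0t)$. This set is covered by $O(1)$ translates of $\Lambda(1)$, as one sees by covering the real ball with $O(1)$ balls of radius $1/2$. Hence (c) also persists.

After $O(1)$ such steps, $\pi$ is injective on $\Lambda(t/2)$. In particular $|\Lambda(1)|=O(|A|)$. Lift $A$ to $\widetilde A\subset\Lambda(1)$. Since $S(\widetilde A)\subset\Lambda(t/2)$, we have $|S(\widetilde A)|=|S(A)|$.

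**Step 3: mapping to a box.**

Replace $\Lambda$ by the submodule generated by $\Lambda(1)$, and let $s$ now denote its rank. For $1\le j\le s$, let $v_j$ be a shortest vector of $\Lambda$ outside the $K$-span of $v_1,\dots,v_{j-1}$. Put $\rho_j=\|v_j\|_\Lambda\le1$.

For $1\le l\le d$, the $((j-1)d+l)$-th successive minimum of $\Lambda$ is at least $\rho_j$. Minkowski's second theorem therefore bounds the volume of the unit ball by $2^{sd}\prod_j\rho_j^{-d}$, where $\Lambda$ is given covolume $1$. For nonzero $x_1,\dots,x_{sd}\in\Lambda$, the unit ball contains the convex hull of the points $\pm x_i/\|x_i\|_\Lambda$. Comparing volumes gives
$$|\det(x_1,\dots,x_{sd})|\le(sd)!\,\prod_i\|x_i\|_\Lambda\prod_j\rho_j^{-d},$$
where the determinant is taken in a $\mathbb Z$-basis of $\Lambda$.

The vectors $e_lv_j$ are linearly independent and have norm at most $C_0\rho_j$. So they generate a subgroup of index $\Delta=O(1)$. By the same determinant bound and Cramer's rule, every $x\in\Lambda(1)$ satisfies
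$$\Delta x=\sum_jy_jv_j,\qquad y_j\in\mathcal O,\quad\|y_j\|\le M_j,$$
for positive integers $M_j=O(1/\rho_j)$ independent of $x$.

Conversely, $\Lambda(1)$ contains every $\sum y_jv_j$ with $y_j\in\mathcal O$ and $\|y_j\|\le1/(sC_0\rho_j)$. Thus $N=\prod_j(2M_j+1)$ satisfies
$$N^d=O(|\Lambda(1)|)=O(|A|).$$

Consider the $K$-linear map sending $v_j$ to $\Delta\prod_{i<j}(2M_i+1)$. By uniqueness of mixed-radix expansions, it maps $\Lambda(1)$ injectively into $\mathcal O\cap[-\frac{N-1}2,\frac{N-1}2]^d$. Being $K$-linear, it cannot increase the size of $S(\widetilde A)$. A translate of the image of $\widetilde A$ is the required set $A'$. ∎
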